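\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Atomic graphages and their associated W$^*$-representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popa posed several problems on the W$^*$-representations of a finite index subfactor. We solve three of them. We describe all representations with finite couplings and show that they are automatically canonically Tracial. We prove that the representation given by a graphage need not be exact. We prove that every $A_\infty$-subfactor of index larger than $4$ has an exact representation whose RC-factor is of type III.
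\end{abstract}

\maketitle

\section*{Introduction}

A module over a II$_1$ factor is determined by its dimension. Popa \cite{Po94,Po23} developed a representation theory for subfactors $N\subset M$ of finite Jones index \cite{Jo}. A \textit{W$^*$-representation} of $N\subset M$ is a non degenerate commuting square embedding into an inclusion $\cN\subset\cM$ of atomic von Neumann algebras. Its invariants are a bipartite graph, a vector of coupling constants and the \textit{RC-algebra} $M'\cap\cN$.

This theory was designed to study the indices of irreducible hyperfinite subfactors. Wan and Wu \cite{WW} recently showed that those indices fill $[16,\infty)$. Bisch and Nicoara \cite{BN} disproved Popa's conjecture that hyperfinite $A_\infty$-subfactors are amenable relative to their universal exact representation with finite couplings. We do not address the values of the index here, but the representations themselves.

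Three sources of representations are given in \cite{Po23}: the graphages (finite dimensional non degenerate commuting squares inside $N\subset M$), the exact representations and the untamed ones. The following problems are stated in \cite[Section 6.1]{Po23}.
\begin{itemize}
\item Find new constructions of Tracial representations with finite couplings, and a method that produces all of them.
\item Decide whether the representation given by a graphage is always exact.
\item Decide whether there are representations, preferably exact, whose RC-factor is of type III.
\end{itemize}
To answer them we allow a graphage to be atomic and to sit in any amplification of $N\subset M$, see Definition \ref{defi_graphage}. We obtain the following theorem.

\begin{theo}\label{theo_main}
Let $N\subset M$ be a finite index inclusion of II$_1$ factors.
\begin{enumerate}
\item The isomorphism classes of W$^*$-representations of $N\subset M$ are in bijection with the conjugacy classes of its reduced atomic graphages. The representations with finite couplings correspond to the graphages whose minimal projections have finite trace. All of these are canonically Tracial.
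\item The representation given by a finite dimensional graphage need not be exact. Its RC-algebra can be trivial, with $N\subset M$ irreducible and hyperfinite.
\item If $N\subset M$ has principal graph $A_\infty$ and index larger than $4$, then it has an irreducible exact representation whose RC-algebra is a factor of type III.
\end{enumerate}
\end{theo}

A small example shows why exactness can fail. Let $\alpha$ be an outer action of $\Z/3\Z$ on a II$_1$ factor $R_0$, implemented by the unitary $u$. Put $N=R_0\otimes M_2(\C)$, $M=(R_0\rtimes\Z/3\Z)\otimes M_2(\C)$ and
$$v=u\otimes e_{11}+u^*\otimes e_{22}.$$
Then $v^3=1$ and $1,v,v^2$ is an orthonormal basis of $M$ over $N$. Thus $\C\subset P=\C[v]$ is a graphage with a connected graph. However, $P'\cap N=R_0^\alpha\oplus R_0^\alpha$ has a central projection which is not in $P$. By Proposition \ref{prop_exact} the representation is not exact.

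The paper is organized as follows. In Section \ref{sec_graphage} we pass between atomic graphages and representations by taking commutants, and we compute the canonical trace. In Section \ref{sec_RC} we study the RC-algebra. The type III examples rely on the realization theorem of Jones and Penneys \cite{JP19}, who already used Temperley--Lieb module categories to produce type III extensions of II$_1$ factors. We must show that the RC-algebra, which is a priori larger than the factor we start with, is of type III as well. In the appendix we construct a continuum of representations with finite couplings for every extremal subfactor of index larger than $4$.

\section{A representation associated to an atomic graphage}\label{sec_graphage}

\subsection{Definition of a W$^*$-representation}

All von Neumann algebras have separable predual. We write $d=[M:N]$, $\tau$ for the trace and $E:M\to N$ for the trace preserving conditional expectation. We fix a Pimsner--Popa basis $m_1,\dots,m_r$ \cite{PP}, so that
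$$x=\sum_k m_kE(m_k^*x)\quad(x\in M),\qquad \sum_k m_km_k^*=d.$$
The following terminology comes from \cite{Po23}.

\begin{defi}
A W$^*$-representation of $N\subset M$ consists of an inclusion
$$\cN=\bigoplus_i\B(K_i)\subset\cM=\bigoplus_j\B(H_j),$$
a faithful normal conditional expectation $\cE:\cM\to\cN$, and a normal unital embedding $M\subset\cM$. We require that $N\subset\cN$, $\cE|_M=E$ and $\cM=\operatorname{span}M\cN$. An isomorphism of representations preserves $\cN$ and $\cE$ and is the identity on $M$.

The representation is \textit{irreducible} if $Z(\cN)\cap Z(\cM)=\C$, and \textit{exact} if $M\vee(M'\cap\cN)=\cM$. It has \textit{finite couplings} if all the numbers $d_j=\dim_MH_j$ are finite. It is \textit{Tracial} if $\cE$ preserves a normal semifinite faithful trace on $\cM$. It is \textit{canonically Tracial} if it has finite couplings and $\cE$ preserves the trace $\sum_jd_j\Tr_{H_j}$.
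\end{defi}

In any representation we have
\begin{equation}\label{eq_basis}
T=\sum_km_k\cE(m_k^*T)\qquad(T\in\cM).
\end{equation}
Conversely, this identity implies that $\cM=\operatorname{span}M\cN$. By the Cauchy--Schwarz inequality it also implies that $\cE$ is faithful.

\subsection{Setup}

Let $N^\infty\subset M^\infty$ be the inclusion $N\subset M$ tensored with $\B(\ell^2)$. Its trace $\Tr$ is normalized by $\Tr(1\otimes e_{00})=1$, and we keep the letter $E$ for $E\otimes\mathrm{id}$. For a non zero projection $p\in N^\infty$ we put
$$N_p=pN^\infty p,\quad M_p=pM^\infty p,\quad K_p=e_{00}L^2(N^\infty)p,\quad H_p=e_{00}L^2(M^\infty)p.$$
Every non zero separable left $N$-module is isomorphic to some $K_p$, and $H_p=L^2(M)\otimes_NK_p$. Let $\rho$ be the right action of $M_p$ on $H_p$, and let $e$ be the projection of $H_p$ onto $K_p$. For $x\in M$ and $y\in M_p$ we have
\begin{equation}\label{eq_e}
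exe=E(x)e,\qquad e\rho(y)e=\rho(E(y))e,\qquad\sum_km_kem_k^*=1.
\end{equation}
Moreover
\begin{equation}\label{eq_comm}
M'=\rho(M_p),\qquad M'\cap\{e\}'=\rho(N_p).
\end{equation}
For the second equality, suppose that $\rho(y)$ commutes with $e$. Then $\rho(y-E(y))$ vanishes on $K_p$, hence on $MK_p$, and so $y=E(y)$.

\begin{defi}\label{defi_graphage}
An \textit{atomic graphage} of $N\subset M$ consists of a non zero projection $p\in N^\infty$ and an atomic von Neumann subalgebra $P\subset M_p$ with unit $p$, such that $Q:=E(P)$ is contained in $P$ and $\rho(P)K_p$ is total in $H_p$.

It is \textit{reduced} if $Q$ is abelian. Two atomic graphages are \textit{conjugate} if a partial isometry of $N^\infty$ carries one onto the other.
\end{defi}

The algebra $Q=P\cap N_p$ is atomic, being the range of a normal conditional expectation on $P$. When $p=1\otimes e_{00}$ and $P$ is finite dimensional, we recover the graphages of \cite{Po23}.

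\subsection{Construction of a representation}

\begin{prop}\label{prop_construction}
Let $Q\subset P$ be an atomic graphage. On $H_p$, put
$$\cM=\rho(P)',\qquad\cN=\cM\cap\{e\}'.$$
There is a unique conditional expectation $\cE:\cM\to\cN$ with $eTe=\cE(T)e$, and this gives a W$^*$-representation of $N\subset M$. Its couplings $d_j$ are the traces of the minimal projections of $P$.
\end{prop}

\begin{proof}
We write $K=K_p$ and $\cN_0=\rho(Q)'\cap\B(K)$. We first check that restriction to $K$ is an isomorphism of $\cN$ onto $\cN_0$. It is injective because $\rho(P)K$ is total.

Let $S\in\cN_0$. For $y_1,\dots,y_n\in P$ and $\xi_1,\dots,\xi_n\in K$, formula \eqref{eq_e} gives
$$\Big\Vert\sum_a\rho(y_a)\xi_a\Big\Vert^2=\sum_{a,b}\langle\rho(E(y_ay_b^*))\xi_a,\xi_b\rangle.$$
The right side is the quadratic form of a positive operator on $K^n$ that commutes with $S\otimes1$. Therefore
$$\widetilde S:\sum_a\rho(y_a)\xi_a\longmapsto\sum_a\rho(y_a)S\xi_a$$
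is a well defined bounded operator. It commutes with $\rho(P)$ and its adjoint is $\widetilde{S^*}$. Thus $K$ reduces $\widetilde S$, and $\widetilde S$ is an element of $\cN$ extending $S$. In particular $\cN$ is atomic.

For $T\in\cM$, the operator $eTe$ on $K$ belongs to $\cN_0$. We define $\cE(T)$ to be its extension. This is a normal conditional expectation onto $\cN$. We have $N\subset\cN$, and $\cE|_M=E$ by \eqref{eq_e}. The operator $T-\sum_km_k\cE(m_k^*T)$ commutes with $\rho(P)$, and it vanishes on $K$ by \eqref{eq_e}. So it is zero, which proves \eqref{eq_basis}.

Finally, choose a minimal projection $f_j$ in each factor summand of $P$. The irreducible $\cM$-modules are the spaces $H_j=e_{00}L^2(M^\infty)f_j$, and $\dim_MH_j=\Tr(f_j)$.
\end{proof}

For a graphage in the sense of \cite{Po23} we have $\widetilde{e_Q}=e_P$. The representation is then Popa's $\langle N,e_P\rangle\subset\langle M,e_P\rangle$.

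\begin{prop}\label{prop_converse}
Let $\cN\subset\cM$ be a W$^*$-representation and let $K$ be a faithful normal separable $\cN$-module. The representation is associated to an atomic graphage with $K_p=K$ as an $\cN$-module. In particular it is associated to a reduced atomic graphage, which is unique up to conjugacy.
\end{prop}

\begin{proof}
Let $H=\cM\otimes_{\cN}K$ be the Stinespring dilation of $\cE$, and let $e$ be the projection onto $1\otimes K$. The algebra $\cN$ commutes with $e$, and $eTe=\cE(T)e$. Since $\cE$ is faithful,
\begin{equation}\label{eq_sep}
T\in\cM\ \text{ and }\ Te=0\quad\Longrightarrow\quad T=0.
\end{equation}
Hence $\cM$ acts faithfully on $H$, and $\cM\cap\{e\}'=\cN$. By \eqref{eq_basis} the set $MK$ is total in $H$, so $H=L^2(M)\otimes_NK$. We identify the $N$-module $K$ with some $K_p$, and then $H=H_p$. Since $\cM'\subset M'$, there is an atomic algebra $P\subset M_p$ with $\rho(P)=\cM'$.

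We claim that $E(P)\subset P$. Let $y\in P$ and $Y=\rho(E(y))$. The restriction of $Y$ to $K$ is $e\rho(y)e$, so it commutes with $\cN$. For $T\in\cM$, $x\in M$ and $\xi\in K$ we get
$$YTx\xi=Y\sum_km_k\cE(m_k^*Tx)\xi=\sum_km_k\cE(m_k^*Tx)Y\xi=TxY\xi=TYx\xi.$$
Thus $Y\in\cM'$, as claimed.

Let $z$ be the projection onto the closed span of $\rho(P)K$. It lies in $\rho(P)'=\cM$, and $(1-z)e=0$. By \eqref{eq_sep}, $z=1$. Therefore $P$ is an atomic graphage, and its representation is the given one.

The commutant of $\cN$ on $K$ is $\rho(Q)$. So the graphage is reduced exactly when $K$ is the multiplicity free module $\bigoplus_iK_i$.

Suppose that two reduced graphages, with projections $p$ and $p'$, give isomorphic representations. The isomorphism of the algebras $\cN$ is then implemented by a unitary $U:K_p\to K_{p'}$. It is $N$-linear, so it is the right multiplication by a partial isometry $w\in N^\infty$. On $L^2(M)\otimes_NK$ the action of $\cM$ is given by
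$$T(x\otimes\xi)=\sum_km_k\otimes\cE(m_k^*Tx)\xi.$$
Hence $1\otimes U$ conjugates the two algebras $\cM$, and also their commutants. This means that $w$ conjugates the two graphages. Conversely, conjugate graphages clearly give isomorphic representations.
\end{proof}

\subsection{Representations with finite couplings}

\begin{prop}\label{prop_trace}
Every W$^*$-representation with finite couplings is canonically Tracial.
\end{prop}

\begin{proof}
Let $Q\subset P$ be its reduced graphage and let $(q_i)$ be the minimal projections of $Q$. Then $K_i=K_pq_i$. This $N$-module embeds in some $H_j$, so $\Tr(q_i)=\dim_NK_i$ is finite. For $T\in\cM_+$ put
$$\omega(T)=\sum_i\Tr(q_i)\Tr_{K_i}(eTe|_{K_i}).$$
We have $\omega\circ\cE=\omega$. It remains to see that $\omega=\sum_jd_j\Tr_{H_j}$.

Write each $q_i$ as a sum of minimal projections of $P$. This gives a partition $(g_s)$ of $p$, where $g_s\leqslant q_{i(s)}$ and $g_s$ is equivalent in $P$ to $f_{j(s)}$. Choose $v_s\in P$ with $v_sv_s^*=g_s$ and $v_s^*v_s=f_{j(s)}$.

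Suppose that $j(s)=j(s')=j$. The element $E(v_sv_{s'}^*)$ belongs to $q_{i(s)}Qq_{i(s')}$, which is either $0$ or $\C q_{i(s)}$. All the projections involved have finite trace, so the trace of this element is $\Tr(v_{s'}^*v_s)=\delta_{s,s'}d_j$. We obtain
$$E(v_sv_{s'}^*)=\delta_{s,s'}\frac{d_j}{\Tr(q_{i(s)})}\,q_{i(s)}.$$
Consequently the maps
$$t_s:K_{i(s)}\to H_j,\qquad t_s\xi=\big(\Tr(q_{i(s)})/d_j\big)^{1/2}\,\xi v_s\qquad(j(s)=j)$$
are isometries with orthogonal ranges. Their ranges span $H_j$, because $\rho(P)K_p$ is total.

An operator $T=(T_j)\in\cM_+$ commutes with $\rho(P)$. For $\xi\in K_i$ this gives
$$\Tr(q_i)\langle T\xi,\xi\rangle=\Tr(q_i)\sum_{i(s)=i}\langle T(\xi v_s),\xi v_s\rangle=\sum_{i(s)=i}d_{j(s)}\langle T_{j(s)}t_s\xi,t_s\xi\rangle.$$
We sum over orthonormal bases of all the $K_i$ and find $\omega(T)=\sum_jd_j\Tr_{H_j}(T_j)$.
\end{proof}

Propositions \ref{prop_construction}, \ref{prop_converse} and \ref{prop_trace} prove the first part of Theorem \ref{theo_main}. For finite graphs we can be more precise.

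\begin{cor}
A representation with finite couplings and a finite graph is given by a finite dimensional graphage of the amplification $N^t\subset M^t$, where $t=\sum_i\dim_NK_i$. It is given by a graphage of $N\subset M$ itself if and only if $\sum_in_i\dim_NK_i=1$ for some integers $n_i\geqslant1$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop_converse} to $K=\bigoplus_iK_i^{\oplus n_i}$. Then $\Tr(p)=\sum_in_i\dim_NK_i$ is finite. The algebra $P$ is finite, atomic and has a finite dimensional center, so it is finite dimensional. We may take $p=1\otimes e_{00}$ when $\Tr(p)=1$. Conversely, a graphage of $N\subset M$ makes $L^2(N)$ a faithful normal $\cN$-module, and its multiplicities are suitable integers $n_i$.
\end{proof}

\section{The RC-algebra}\label{sec_RC}

\subsection{The RC-algebra of a graphage}

\begin{prop}\label{prop_exact}
The representation associated to an atomic graphage $Q\subset P$ has RC-algebra $\rho(P'\cap N_p)$. It is exact if and only if
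$$(P'\cap N_p)'\cap M_p=P.$$
\end{prop}

\begin{proof}
By \eqref{eq_comm}, $M'\cap\cN=M'\cap\{e\}'\cap\rho(P)'=\rho(P'\cap N_p)$. The commutant of $M\vee(M'\cap\cN)$ is therefore $\rho((P'\cap N_p)'\cap M_p)$, while the commutant of $\cM$ is $\rho(P)$.
\end{proof}

In the example of the introduction, exactness fails because the RC-algebra has a center. The subfactors of Bisch and Haagerup \cite{BH} show that it can also fail when the RC-algebra is a factor.

\begin{prop}\label{prop_trivial}
For all integers $a,b\geqslant2$, there is an irreducible hyperfinite subfactor of index $ab$ with a finite dimensional graphage whose representation has RC-algebra $\C$. This representation is irreducible and is not exact.
\end{prop}

\begin{proof}
Let $A,B$ be groups of orders $a,b$, and let $\sigma$ be the Bernoulli action of $A*B$ on $R=\bigotimes_{A*B}M_2(\C)$. It is outer and ergodic. Put $\widetilde R=R\otimes\B(\ell^2A)$. We let $B$ act on $\widetilde R$ by $\sigma\otimes\mathrm{id}$, and $A$ by $\sigma\otimes\operatorname{Ad}\pi$, where $\pi$ is the right regular representation. Consider
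$$N=\widetilde R^{A}\subset M=\widetilde R\rtimes B.$$
This subfactor has index $ab$. It is irreducible because the images of $A$ and $B$ in $\operatorname{Out}(\widetilde R)$ intersect trivially \cite{BH}.

Let $P$ be the finite dimensional algebra generated by $1\otimes\B(\ell^2A)$ and the canonical unitaries $u_h$, $h\in B$. The map $E$ is the expectation onto $\widetilde R$ followed by the average over $A$. Hence $E(P)=1\otimes\pi(A)'\subset P$. The $ab$ elements
$$\sqrt a\,u_h(1\otimes e_{gg}),\qquad g\in A,\ h\in B,$$
of $P$ are orthonormal over $N$, so they form a basis of $M$ over $N$. Thus $P$ is a graphage.

An element of $P'\cap N$ commutes with $1\otimes\B(\ell^2A)$, so it has the form $x\otimes1$ with $x\in R$. The element $x$ is fixed by $A$ because $x\otimes 1\in N$. It is fixed by $B$ because $x\otimes 1$ commutes with the $u_h$. By ergodicity, $x$ is a scalar. Proposition \ref{prop_exact} shows that $M'\cap\cN=\C$ and that the representation is not exact. It is irreducible since $Z(\cN)\cap Z(\cM)\subset M'\cap\cN$.
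\end{proof}

This proves the second part of Theorem \ref{theo_main}.

\subsection{The representation generated by a module category}

In this subsection $N\subset M$ is extremal. Let $\cC$ be the rigid C$^*$-tensor category of $N$-bimodules generated by $X=L^2(M)$. We use the following theorem of Jones and Penneys. It combines their description of pointed module categories by W$^*$-algebra objects \cite{JP17} with their realization of connected W$^*$-algebra objects by discrete inclusions \cite{JP19}.

\begin{theo}[Jones--Penneys]\label{theo_JP}
Let $\cL$ be an indecomposable semisimple module C$^*$-category over $\cC$. There is a factor $F\supset N$, with $N'\cap F=\C$ and a faithful normal conditional expectation onto $N$, such that the $\cC$-module category generated by the $N$-$F$-bimodule $L^2(F)$ is equivalent to $\cL$.
\end{theo}

Fix such $\cL$ and $F$. Let $(K_i)$ be representatives of the irreducible $N$-$F$-bimodules in the category generated by $L^2(F)$. Put $K=\bigoplus_iK_i$ and $H=L^2(M)\otimes_NK$. We denote by $e$ the projection onto $K$ and by $\rho_F$ the right action of $F$.

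\begin{prop}\label{prop_module}
The algebras $\cN=N\vee\rho_F(F)$ and $\cM=M\vee\rho_F(F)$, acting on $H$, form an irreducible exact W$^*$-representation of $N\subset M$.
\end{prop}

\begin{proof}
As an $N$-$F$-bimodule, $L^2(M)\otimes_NK_i$ is a finite direct sum of bimodules $K_{i'}$. Hence restriction to $K$ is an isomorphism of $\cN$ onto $\bigoplus_i\B(K_i)$. For the same reason, the $M$-$F$-bimodule $L^2(M)\otimes_NK_i$ has a finite dimensional endomorphism algebra. So $H$ is a direct sum of irreducible $M$-$F$-bimodules, and $\cM$ is atomic.

For $x\in M$ and $y\in F$ we have $ex\rho_F(y)e=E(x)\rho_F(y)e$. Thus $e\cM e=\cN e$, and the formula $eTe=\cE(T)e$ defines a normal conditional expectation $\cE:\cM\to\cN$ extending $E$. The identity \eqref{eq_basis} holds for $T=x\rho_F(y)$, hence for all $T\in\cM$ by normality. We have obtained a representation. It is exact because $\rho_F(F)\subset M'\cap\cN$.

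Let $z\in Z(\cN)\cap Z(\cM)$. It acts on each copy of $K_i$ by a scalar $z_i$. As it commutes with $M$, it acts by $z_i$ on all of $L^2(M)\otimes_NK_i$. Therefore $z_{i'}=z_i$ whenever $K_{i'}$ is contained in $X\otimes_NK_i$. Since $\cL$ is indecomposable, $z$ is a scalar.
\end{proof}

The RC-algebra contains $\rho_F(F)$, but this alone does not determine its type. We determine it when $\cL$ has a single simple object.

\begin{theo}\label{theo_III}
Suppose that $\cC$ has a unitary fiber functor $U$ such that $n:=\dim U(X)$ differs from $[M:N]$. Then $N\subset M$ has an irreducible exact representation whose RC-algebra is a factor of type III. This applies to every subfactor with principal graph $A_\infty$ and index larger than $4$.
\end{theo}

\begin{proof}
The functor $U$ makes the category of finite dimensional Hilbert spaces a module over $\cC$. We apply Proposition \ref{prop_module} to this module. Then $K=L^2(F)$, restriction to $K$ identifies $\cN$ with $\B(K)$, and $H\cong K^{\oplus n}$ as an $N$-$F$-bimodule.

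Let $G\subset\B(K)$ be the restriction of $M'\cap\cN$ to $K$, and let $F_1$ be the commutant of $G$ in $\B(K)$. The algebra $G$ contains the right action of $F$ and commutes with $N$. Hence
$$N\subset F_1\subset F.$$
In particular $N'\cap F_1=\C$, so $F_1$ and $G$ are factors.

Suppose that $G$ is not of type III. Then $F_1$ is semifinite. Let $\varphi$ be the faithful normal state on $F_1$ obtained by composing $\tau$ with the conditional expectation of $F$ onto $N$. The unitaries of $N$ preserve $\varphi$, so the density of $\varphi$ with respect to the trace of $F_1$ commutes with $N$. This density is therefore a scalar, and $\varphi$ is a tracial state.

Choose $N$-$F$-linear isometries $w_1,\dots,w_n:K\to H$ with $\sum_aw_aw_a^*=1$. They intertwine the actions of $\cN$ on $K$ and on $H$. Consider the operators
$$b_{ka}=em_k^*w_a\in\B(K).$$
The algebra $M'\cap\cN$ commutes with $e$ and with the $m_k$. So $b_{ka}$ commutes with $G$, that is $b_{ka}\in F_1$. By \eqref{eq_e},
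$$\sum_kb_{ka}^*b_{ka}=1,\qquad\sum_ab_{ka}b_{ka}^*=E(m_k^*m_k).$$
Applying the trace $\varphi$, we get
$$n=\sum_{k,a}\varphi(b_{ka}^*b_{ka})=\sum_{k,a}\varphi(b_{ka}b_{ka}^*)=\sum_k\tau(m_k^*m_k)=[M:N].$$
This contradicts the hypothesis. Thus $M'\cap\cN\cong G$ is of type III.

Now let $N\subset M$ have principal graph $A_\infty$ and index $(q+q^{-1})^2$, where $0<q<1$. It is irreducible, hence extremal. The category $\cC$ is the even part of the Temperley--Lieb--Jones category, that is, the category of integer spin representations of $SU_q(2)$; see \cite{Ba}. The object $X$ corresponds to the tensor product of the fundamental representation with its conjugate. The forgetful functor gives $n=4<[M:N]$.
\end{proof}

This completes the proof of Theorem \ref{theo_main}. By \cite{BN}, the last part applies to subfactors of the hyperfinite II$_1$ factor of every index at least $20$ and of every integer index at least $5$.

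\section{Appendix}

\subsection{The representation generated by a projection}

We give an explicit construction of representations with finite couplings. The recursion on the scalars is the one used by Popa \cite{Po89} in his study of projections with scalar expectation. Here we run it on modules. We assume $d>4$ and define $t\in(0,1/2)$ by $t(1-t)=d^{-1}$.

\begin{prop}\label{prop_path}
Let $f\in M$ be a projection with $E(f)=\alpha1$, where $t\leqslant\alpha\leqslant1-t$. Then $N\subset M$ has an irreducible canonically Tracial representation with graph $A_{-\infty,\infty}$, one of whose couplings is $\alpha$.
\end{prop}

\begin{proof}
Let $K$ be an $N$-module, $H$ an $M$-module and $s:K\to H$ a bounded $N$-linear map. It extends to the $M$-linear map
$$\hat s=\sum_km_ksem_k^*:L^2(M)\otimes_NK\to H,\qquad\hat s(x\otimes\xi)=xs\xi.$$
If $s_1,s_2$ are two such maps with the same source, then
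\begin{equation}\label{eq_hat}
\hat s_1\hat s_2^*=\sum_km_ks_1s_2^*m_k^*.
\end{equation}
Put $I=[dt,d(1-t)]=[(1-t)^{-1},t^{-1}]$. We call $s$ an \textit{edge of weight} $c$ if $K\neq0$, $s$ is an isometry, $\hat s\hat s^*=c1$ and $c\in I$. The map
$$L^2(N)\to L^2(M)f,\qquad\xi\mapsto\alpha^{-1/2}\xi f,$$
is an edge of weight $\alpha^{-1}$. An edge $s:K\to H$ of weight $c$ can be continued at both of its ends.

At $H$, let $s'$ be the inclusion of $K'=H\ominus sK$ into $H$. By \eqref{eq_hat}, it is an edge of weight $d-c\in I$.

At $K$, let $H'=\ker\hat s$. The projection of $L^2(M)\otimes_NK$ onto $H'$ is $z=1-c^{-1}\hat s^*\hat s$, and $eze=(1-c^{-1})e$. Hence
$$s''\xi=(1-c^{-1})^{-1/2}z(1\otimes\xi)$$
is an isometry of $K$ into $H'$, with $\widehat{s''}=(1-c^{-1})^{-1/2}z$. It is an edge of weight $(1-c^{-1})^{-1}\in I$.

Iterating in both directions gives a two sided infinite path. Its vertices are alternately $N$-modules $K_i$ and $M$-modules $H_j$, all of finite dimension. If $c_s$ is the weight of the edge $s$, the construction gives
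\begin{equation}\label{eq_edges}
\sum_{s\text{ into }H_j}ss^*=1,\qquad\sum_{s\text{ out of }K_i}c_s^{-1}\hat s^*\hat s=1.
\end{equation}
Moreover $\hat s_1\hat s_2^*=0$ for the two distinct edges out of $K_i$.

By the first identity of \eqref{eq_edges}, the edges embed $\cN=\bigoplus_i\B(K_i)$ unitally into $\cM=\bigoplus_j\B(H_j)$, compatibly with the actions of $N$. Define
$$\cE(T)_i=\sum_{s\text{ out of }K_i}c_s^{-1}s^*Ts.$$
This map is normal, completely positive and $\cN$-bimodular. For $x\in M$ we have $s^*xs=e\hat s^*\hat sxe$. The second identity of \eqref{eq_edges} then gives $\cE(x)=E(x)$. In particular $\cE$ is unital, so it is a conditional expectation.

For an edge $s_1$ out of $K_i$ and $T\in\cM$, formula \eqref{eq_hat} gives
$$\sum_km_k\cE(m_k^*T)s_1=\sum_{s_2\text{ out of }K_i}c_{s_2}^{-1}\hat s_1\hat s_2^*Ts_2=Ts_1.$$
The ranges of the edges span all the $H_j$, so \eqref{eq_basis} holds. We have a representation with finite couplings whose graph is the path. It is irreducible because the path is connected, and canonically Tracial by Proposition \ref{prop_trace}. Finally, $\dim_ML^2(M)f=\alpha$.
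\end{proof}

\begin{cor}
Every extremal subfactor of index larger than $4$ has a continuum of pairwise non isomorphic, irreducible, canonically Tracial representations with graph $A_{-\infty,\infty}$.
\end{cor}

\begin{proof}
C\'aceres \cite{Ca} proved that, for such a subfactor and every $\alpha\in[t,1-t]$, there is a projection $f\in M$ with $E(f)=\alpha1$. Apply Proposition \ref{prop_path}. A given representation has only countably many couplings, so each isomorphism class arises from at most countably many values of $\alpha$.
\end{proof}

\end{document}
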